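\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
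\newcommand{\VV}{\mathbb{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{A short proof of the dichotomy for vertically parametrized systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feliu, Henriksson and Pascual-Escudero showed that one matrix rank condition decides whether an augmented vertically parametrized system is generically consistent, whether its zero sets generically have the expected dimension, and whether it has nondegenerate zeros. We give a short proof of their full theorem, including the statements on real and positive zeros, flatness and radicality. Once the equations are solved for some of the parameters, the chain rule yields a nonzero polynomial in the parameters that vanishes whenever there is a degenerate zero. This polynomial is then used on both sides of the dichotomy. The proof does not invoke Sard's lemma, the theorem on the dimension of fibers, quantifier elimination or Gr\"obner bases.
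\end{abstract}

\maketitle

\section{Introduction}

The steady states of a reaction network and the critical points of a sparse polynomial are described by equations in which one unknown coefficient may occur several times, always in front of the same monomial. Following \cite{HR22,FHP25}, such equations are called \term{vertically parametrized}. Together with affine equations whose constant terms are free, they form an \term{augmented vertically parametrized system}
\begin{equation}\label{eq:F}
F=\big(C(a\star x^M),\ Lx-b\big)\in\CC[a,b,x^\pm]^{r},\qquad r=s+\ell\le n.
\end{equation}
Here $C\in\CC^{s\times m}$ has rank $s$, $M\in\ZZ^{n\times m}$ and $L\in\CC^{\ell\times n}$. The parameters are $a=(a_1,\dots,a_m)$ and $b=(b_1,\dots,b_\ell)$, and the variables are $x=(x_1,\dots,x_n)$. Two small examples are
\begin{equation}\label{eq:examples}
\begin{pmatrix} a_1-a_2x_1x_2\\ x_1+x_2-b_1\end{pmatrix}
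\qquad\text{and}\qquad
\begin{pmatrix} a_1x_1^2-a_3x_1x_2\\ a_2x_2^2-a_3x_1x_2\end{pmatrix}.
\end{equation}
The first has two nondegenerate zeros for generic parameters. The second has no zero in $(\CC^*)^2$ unless $a_1a_2=a_3^2$, and it never has an isolated one.

Feliu, Henriksson and Pascual-Escudero proved that every system \eqref{eq:F} behaves like one of these two, and that the following condition tells which:
\begin{equation}\label{eq:rank}
Q(w,h):=\begin{bmatrix} C\diag(w)M^\top\diag(h)\\ L\end{bmatrix}
\ \text{ has rank $r$ for some }(w,h)\in\ker(C)\times(\CC^*)^n.
\end{equation}

\begin{theoremalph}[{\cite[Theorem~A]{FHP25}}]\label{thm:A}
Consider the zeros in $(\CC^*)^n$ of a system \eqref{eq:F}.
\begin{enumerate}[label=(\roman*)]
\item Suppose \eqref{eq:rank} holds. For generic $(a,b)$, the zero set of $F_{a,b}$ is nonempty, has pure dimension $n-r$, and consists of nondegenerate zeros.
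\item Suppose \eqref{eq:rank} fails. For generic $(a,b)$ there are no zeros. Each nonempty zero set has dimension larger than $n-r$ and consists of degenerate zeros.
\end{enumerate}
In both cases, $F_{a,b}$ generates a radical ideal of $\CC[x^\pm]$ for generic $(a,b)$.
\end{theoremalph}

When all coefficients vary independently, this recovers the consistency criterion of \cite{Yu16,Kho16}. The applications to reaction networks \cite{FHP24} rest on the following counterpart for positive zeros.

\begin{theoremalph}[{\cite[Theorem~B]{FHP25}}]\label{thm:B}
Assume that $C$ and $L$ are real and that $\ker(C)$ meets $\RR^m_{>0}$. Let $\Z_{>0}$ be the set of $(a,b)\in\RR^m_{>0}\times\RR^\ell$ for which $F_{a,b}$ has a zero in $\RR^n_{>0}$.
\begin{enumerate}[label=(\roman*)]
\item Suppose \eqref{eq:rank} holds. Then $\Z_{>0}$ has a Euclidean interior point. For generic $(a,b)\in\Z_{>0}$, every zero is nondegenerate, and the positive zeros form a semialgebraic set of dimension $n-r$.
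\item Suppose \eqref{eq:rank} fails. Then $\Z_{>0}$ is nonempty and has no Euclidean interior point, and every zero is degenerate.
\end{enumerate}
\end{theoremalph}

Behind both results is \cite[Theorem~3.7]{FHP25}, which shows that \eqref{eq:rank} is equivalent to each of nine geometric properties, for quite general domains of parameters and variables. We reprove all of it as Theorem~\ref{thm:main}, under slightly weaker hypotheses on the parameter domain.

The original proof connects the nine properties by a network of implications. It draws on the theorem on the dimension of fibers, the algebraic form of Sard's lemma, the theorems of Chevalley and Tarski--Seidenberg, the flatness criterion for Cohen--Macaulay rings, and specialization of Gr\"obner bases. The proof given here invokes none of these. The four textbook facts that it does use are listed in Section~\ref{sec:framework}.

We start by solving the equations for $r$ of the parameters. This turns \eqref{eq:F} into $y=g(u,x)$, where $(y,u)$ is a reordering of $(a,b)$. For the second system in \eqref{eq:examples}, we get $a_1=a_3x_2/x_1$ and $a_2=a_3x_1/x_2$. If a solution $x$ is an algebraic function of the parameters, then differentiating with respect to $y$ gives
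\[
\Id_r=\frac{\partial g}{\partial x}\cdot\frac{\partial x}{\partial y},
\]
so the solution is nondegenerate. By the Nullstellensatz, this amounts to the following case of generic smoothness.

\begin{theoremalph}[Proposition~\ref{prop:D}]\label{thm:C}
For each $g\in\CC[u,x^\pm]^r$, there is a nonzero polynomial $D(y,u)$ that vanishes whenever $y=g(u,x)$ has a degenerate solution in $(\CC^*)^n$.
\end{theoremalph}

Two cases remain. If \eqref{eq:rank} fails, then every zero is degenerate, so $D$ vanishes whenever there is a zero at all. A suitable line in parameter space then contains only finitely many consistent systems. Letting the parameters move along it adds one unknown without raising the dimension of the solution set, which explains the excess dimension. If \eqref{eq:rank} holds, then a nondegenerate zero persists under perturbation of the parameters, and $D\neq0$ guarantees that all zeros are nondegenerate. We check that the nine properties are all false in the first case and all true in the second.

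The techniques have earlier sources. The Jacobian formula that leads to \eqref{eq:rank}, the notion of local Zariski denseness and the use of the implicit function theorem come from \cite{FHP25}. Solving for one parameter per equation appears in \cite{FS22}, in \cite[Proposition~2.11]{Est24}, and, for systems with independent constant terms, in the proof of \cite[Theorem~3.19]{FHP25}. Extending derivations is the classical mechanism behind generic smoothness (compare \cite[Section~III.10]{Har77}). Lemma~\ref{lem:line} is a variant of the usual deduction of fiber dimension bounds from Krull's theorem, and Lemma~\ref{lem:free} is an elementary case of Grothendieck's generic freeness \cite[Theorem~14.4]{Eis95}. Generic nondegeneracy alone can also be obtained from Kleiman's transversality theorem \cite{Kle74} or, for $\ell=0$, from \cite{Est24}; both routes rely on a form of Sard's lemma. Our contribution is the reduction of the entire theorem to the few direct arguments below. The only earlier proof of the full statement that we know of is the original one, which is the one cited in the recent works \cite{FHH26,CK26}.

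\medskip

Section~\ref{sec:solved} treats systems of the form $y=g(u,x)$. In Section~\ref{sec:vertical}, we bring \eqref{eq:F} into this form, prove the main theorem, and observe that the same proof covers zeros in $\CC^n$ for systems with independent constant terms.

\subsection*{Notation and conventions}
The symbol $\star$ denotes the entrywise product, and $x^{-1}$ the entrywise inverse. The entries of $x^M$ are the monomials whose exponents are the columns of $M$. A zero of a system of $r$ equations is \term{nondegenerate} if the Jacobian matrix with respect to $x$ has rank $r$ there, and \term{degenerate} otherwise. As in \cite{FHP25}, a property holds for \term{generic} points of a set if it holds on a nonempty subset that is open in the induced Zariski topology.

\section{Preliminaries on solved parametric systems}\label{sec:solved}

\subsection{Framework}\label{sec:framework}
Let $p=(y,u)$ be a tuple of $k$ parameters, with $y=(y_1,\dots,y_r)$. Throughout this section, $F$ is a \term{solved system}, by which we mean that
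\[
F=y-g(u,x),\qquad g\in\CC[u,x^\pm]^r.
\]
No inequality between $r$ and $n$ is needed here. We write $F_p$ for the specialization at $p\in\CC^k$, and $\VV_{\CC^*}(F_p)$ and $\VV_{\RR^*}(F_p)$ for its zero sets in $(\CC^*)^n$ and $(\RR^*)^n$. The \term{incidence variety}, its projection to parameter space, and the set of consistent parameters are
\[
\I:=\{(p,x)\in\CC^k\times(\CC^*)^n:F_p(x)=0\},\qquad \pi\colon\I\to\CC^k,\qquad \Z:=\pi(\I).
\]
Since $\I$ is the graph of $g$, it is isomorphic to $\CC^{k-r}\times(\CC^*)^n$, and its coordinate ring is the domain
\[
R:=\CC[p,x^\pm]/\langle F\rangle\cong\CC[u,x^\pm].
\]
Put $J:=\partial g/\partial x\in R^{r\times n}$. A zero $x$ of $F_p$ is degenerate exactly when all $r$-minors of $J$ vanish at $(u,x)$.

Besides basic algebra, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Nullstellensatz} \cite[Theorem~5.3]{Mat86}. For a field $K$, the quotient of $K[x^\pm]$ by a maximal ideal is a finite extension of $K$. In particular, the maximal ideals of $\CC[x^\pm]$ correspond to the points of $(\CC^*)^n$.
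\item \emph{Krull's theorem} \cite[Theorem~13.5]{Mat86}. In a Zariski open subset of $\CC^N$, each irreducible component of the zero set of $r$ regular functions has dimension at least $N-r$.
\item \emph{Jacobian criterion} \cite[Theorems~14.2 and~14.3]{Mat86}. The local ring of $\CC[x^\pm]/\langle f\rangle$ at a nondegenerate zero of $f\in\CC[x^\pm]^r$ is regular of dimension $n-r$, and hence a domain.
\item \emph{The implicit function theorem} over $\RR$ and $\CC$. In particular, if all real zeros of $f\in\RR[x^\pm]^r$ are nondegenerate, then each nonempty open semialgebraic subset of $\VV_{\RR^*}(f)$ is a smooth manifold of dimension $n-r$. This is also its dimension in the sense of real algebraic geometry \cite[Section~2.8]{BCR98}.
\end{enumerate}

\subsection{Nondegeneracy and radicality}
Recall that a derivation $\delta$ of a field $K$ of characteristic zero extends to every finite extension $K(\theta)$. One sets $\delta\theta=-q^\delta(\theta)/q'(\theta)$, where $q$ is the minimal polynomial of $\theta$ and $q^\delta$ is obtained by applying $\delta$ to its coefficients \cite[Chapter~VIII, Theorem~5.1]{Lan02}.

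\begin{proposition}\label{prop:D}
The ideal of $\CC[p,x^\pm]$ generated by $F$ and the $r$-minors of $J$ contains a nonzero polynomial $D\in\CC[p]$. In particular, $D(p)=0$ whenever $F_p$ has a degenerate zero.
\end{proposition}

\begin{proof}
Let $K=\CC(p)$. It suffices to show that $F$ and the minors generate the unit ideal of $K[x^\pm]$, since we can then clear denominators. Suppose instead that they lie in a maximal ideal. Its residue field $E$ is finite over $K$ by (F1), and the image $\xi\in(E^*)^n$ of $x$ satisfies
\[
y=g(u,\xi)\qquad\text{and}\qquad \rk J(u,\xi)<r.
\]
Extend $\partial/\partial y_i$ from $K$ to a derivation $\delta_i$ of $E$, for $i=1,\dots,r$. Each $\delta_i$ annihilates $\CC$ and $u$. Applying these derivations to $y=g(u,\xi)$ therefore gives
\[
\Id_r=J(u,\xi)\,\begin{bmatrix}\delta_1\xi&\cdots&\delta_r\xi\end{bmatrix},
\]
which contradicts $\rk J(u,\xi)<r$.
\end{proof}

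We fix such a polynomial $D$ from now on.

\begin{corollary}\label{cor:good}
Let $p\in\CC^k$ satisfy $D(p)\ne0$.
\begin{enumerate}[label=(\roman*)]
\item All zeros of $F_p$ are nondegenerate, the ideal $\langle F_p\rangle\subseteq\CC[x^\pm]$ is radical, and $\VV_{\CC^*}(F_p)$ is empty or nonsingular of pure dimension $n-r$.
\item If $F_p$ has real coefficients, then $\VV_{\RR^*}(F_p)$ is empty or of pure dimension $n-r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Nondegeneracy is Proposition~\ref{prop:D}. By (F1) and (F3), the localization of $\CC[x^\pm]/\langle F_p\rangle$ at any maximal ideal is a regular domain of dimension $n-r$, which gives the rest of (i). Each irreducible component of $\VV_{\RR^*}(F_p)$ contains a nonempty open semialgebraic subset of $\VV_{\RR^*}(F_p)$, namely the complement of the other components. Thus (ii) follows from (F4).
\end{proof}

\begin{example}
The first system in \eqref{eq:examples} can be written as $(a_1,b_1)=(a_2x_1x_2,\,x_1+x_2)$. Here $\det J=a_2(x_2-x_1)$, and we may take $D=a_2^2b_1^2-4a_1a_2$, which equals $(\det J)^2$ in $R$. For the second system, $\det J=0$, and we may take $D=a_1a_2-a_3^2$, which is zero in $R$.
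\end{example}

\subsection{Consistency, dimension and flatness}
The set $\Z$ either lies in a hypersurface or is Zariski dense. We devote one lemma to each possibility.

\begin{lemma}\label{lem:line}
Suppose that a nonzero $H\in\CC[p]$ vanishes on $\Z$. Then, for every $p^*\in\Z$, all irreducible components of $\VV_{\CC^*}(F_{p^*})$ have dimension at least $n-r+1$. Moreover, $\pi$ is flat at no point of $\I$.
\end{lemma}

\begin{proof}
Choose $v\in\CC^k$ with $H(p^*+v)\neq0$, and let
\[
W:=\{(\tau,x)\in\CC\times(\CC^*)^n:F_{p^*+\tau v}(x)=0\}.
\]
By (F2), all components of $W$ have dimension at least $n+1-r$. On $W$, the coordinate $\tau$ is a root of the nonzero univariate polynomial $H(p^*+\tau v)$. Hence $W$ is a disjoint union of finitely many closed sets $\{\tau\}\times\VV_{\CC^*}(F_{p^*+\tau v})$, and the components of the one with $\tau=0$ are components of $W$.

A flat ring homomorphism sends nonzerodivisors to nonzerodivisors. The polynomial $H$ is a nonzerodivisor in each local ring of $\CC^k$ and is zero in each local ring of $\I$, so $\pi$ is nowhere flat.
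\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $\Z$ is Zariski dense in $\CC^k$. Then $\pi$ is flat at generic points of $\I$, and $F_p$ has a zero in $(\CC^*)^n$ for generic $p\in\CC^k$.
\end{lemma}

\begin{proof}
The hypothesis says that $\CC[p]\to R$ is injective. Let $t$ be a maximal subset of $\{x_1,\dots,x_n\}\subseteq R$ that is algebraically independent over $\CC[p]$, and consider the polynomial ring $S:=\CC[p,t]\subseteq R$. The field $\Frac(R)$ is generated over $\Frac(S)$ by the algebraic elements $x_i$, so it has a finite basis $\beta_1=1,\beta_2,\dots,\beta_N$ consisting of monomials in $x$. Let $d\in S\setminus\{0\}$ be a common denominator for the coordinates of all $x_i^{\pm1}\beta_j$ in this basis. The $S[1/d]$-span of the $\beta_j$ contains $1$ and is stable under multiplication by each $x_i^{\pm1}$. Therefore
\begin{equation}\label{eq:free}
R[1/d]=S[1/d]\,\beta_1\oplus\dots\oplus S[1/d]\,\beta_N .
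\end{equation}
Polynomial extensions, localizations and free modules are flat, so $\pi$ is flat on the nonempty open set $\{d\ne0\}\subseteq\I$.

For generic $p^*\in\CC^k$, there is a value $t^*$ with $d(p^*,t^*)\ne0$. By \eqref{eq:free}, the quotient of $R[1/d]$ by $\langle p-p^*,\,t-t^*\rangle$ is a vector space of dimension $N\geq1$. Hence the ring $R/\langle p-p^*\rangle\cong\CC[x^\pm]/\langle F_{p^*}\rangle$ is nonzero, and $F_{p^*}$ has a zero by (F1).
\end{proof}

\subsection{Restricted domains and Euclidean interior}
For $\P\subseteq\CC^k$ and $\X\subseteq(\CC^*)^n$, let
\[
\Z_\P(\X):=\{p\in\P: F_p\text{ has a zero in }\X\}\subseteq\Z.
\]

\begin{definition}\label{def:admissible}
The pair $(\P,\X)$ is \term{admissible} if the following three conditions hold.
\begin{enumerate}[label=(\alph*)]
\item $\P$ is \term{locally Zariski dense}: it is nonempty, and each nonempty subset that is open in its Euclidean subspace topology is Zariski dense in $\CC^k$.
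\item Either $\X$ is constructible, or $\X\subseteq\RR^n$ is semialgebraic and $\P\subseteq\RR^k$.
\item $\I\cap(\P\times\X)$ is Zariski dense in $\I$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:pairs}
In \cite[Theorem~3.7]{FHP25}, the pair is assumed to satisfy (c) and to be \emph{algebraically defined}. The latter means either that $\P$ is Zariski open and $\X$ is constructible, or that $\P\subseteq\RR^k$ is semialgebraic and locally Zariski dense while $\X$ is constructible or a semialgebraic subset of $\RR^n$. Condition (c) forces $\P\neq\varnothing$, and nonempty Zariski open sets are locally Zariski dense. All those pairs are thus admissible.
\end{remark}

\begin{lemma}\label{lem:interior}
If $(\P,\X)$ is admissible and $J$ has a nonzero $r$-minor $\mu\in R$, then $\Z_\P(\X)$ has nonempty Euclidean interior in $\P$.
\end{lemma}

\begin{proof}
Let $\KK=\CC$ if $\X$ is constructible, and $\KK=\RR$ otherwise, so that $\P\times\X\subseteq\KK^k\times\KK^n$. We first note that $g$ has coefficients in $\KK$. Indeed, let $\KK=\RR$, and let $\bar g$ be obtained by conjugating the coefficients of $g$. On $\I\cap(\P\times\X)$, the vectors $u$, $x$ and $g(u,x)=y$ are real, so $g-\bar g$ vanishes there. By (c), $g=\bar g$.

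The set $\X\subseteq\KK^n$ is given by a finite Boolean combination of conditions $q(x)=0$ and, if $\KK=\RR$, $q(x)>0$, with nonzero $q\in\KK[x]$. Let $\rho$ be the product of these polynomials. Any point of $\X$ where $\rho\neq0$ is a Euclidean interior point of $\X$ in $\KK^n$.

As $R$ is a domain, $\rho\mu\ne0$, and (c) provides a point $(p^*,x^*)\in\I\cap(\P\times\X)$ at which $\rho\mu$ does not vanish. Since $\mu\ne0$ there, the implicit function theorem gives a zero $x(p)\in\KK^n$ of $F_p$ that depends continuously on $p\in\KK^k$ near $p^*$, with $x(p^*)=x^*$. Since $\rho(x^*)\ne0$, we have $x(p)\in\X$ for all $p$ close enough to $p^*$.
\end{proof}

\section{Vertically parametrized systems}\label{sec:vertical}

In this section, $F$ is as in \eqref{eq:F}, with $k=m+\ell$ parameters $p=(a,b)$. The sets $\I$, $\Z$ and $\Z_\P(\X)$, the map $\pi$, and admissibility are defined as before.

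\subsection{Structure of the systems}
After permuting the entries of $a$ along with the columns of $C$ and $M$, we may assume that $C=[\,C_1\ C_2\,]$ with $C_1\in\CC^{s\times s}$ invertible. Split $M=[\,M_1\ M_2\,]$ and $a=(a',u)$ accordingly, and set
\[
y:=\begin{pmatrix}a'\\ b\end{pmatrix},\qquad
g:=\begin{pmatrix}-x^{-M_1}\star\big(C_1^{-1}C_2(u\star x^{M_2})\big)\\ Lx\end{pmatrix},\qquad
T:=\begin{bmatrix}C_1\diag(x^{M_1})&0\\0&-\Id_\ell\end{bmatrix}.
\]
Then
\begin{equation}\label{eq:solved}
F=T\,\big(y-g(u,x)\big),
\end{equation}
and $T$ is invertible over $\CC[x^\pm]$. Hence $F$ and $y-g$ generate the same ideal, both before and after specializing $p$. At a zero, the Jacobian matrix of $F_p$ is $-TJ$, so the two systems also have the same nondegenerate zeros. If $F$ has real coefficients, then so does $g$. All results of Section~\ref{sec:solved} therefore apply to $F$. In particular, $\I\cong\CC^{m-s}\times(\CC^*)^n$, which is the content of \cite[Theorem~C]{FHP25}.

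\begin{lemma}\label{lem:rank}
Condition \eqref{eq:rank} holds if and only if $J$ has a nonzero $r$-minor.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:F} shows that the Jacobian matrix of $F_{a,b}$ at $x$ is $Q(a\star x^M,x^{-1})$. The map $(a,b,x)\mapsto(a\star x^M,x^{-1})$ sends $\I$ onto $\ker(C)\times(\CC^*)^n$, since $(w,h)$ is the image of $(w\star h^M,Lh^{-1},h^{-1})$. So \eqref{eq:rank} says that some $F_p$ has a nondegenerate zero, that is, that some $r$-minor of $J$ does not vanish identically on $\I$.
\end{proof}

\subsection{The main theorem}
For $\KK\in\{\RR,\CC\}$, let $\VV^\X_{\KK^*}(F_p)$ be the union of those irreducible components of $\VV_{\KK^*}(F_p)$ that meet $\X$. We keep the labels of \cite{FHP25} for the following thirteen properties.

\begin{itemize}[leftmargin=6.5em,labelwidth=5.5em,labelsep=0.7em]
\item[(deg1)] Some $F_p$ with $p\in\CC^k$ has a nondegenerate zero in $(\CC^*)^n$.
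\item[(degX1)] Some $F_p$ with $p\in\P$ has a nondegenerate zero in $\X$.
\item[(degXG)] For some nonempty Zariski open $\mathcal U\subseteq\I$, the zero $x$ of $F_p$ is nondegenerate whenever $(p,x)\in\mathcal U\cap(\P\times\X)$.
\item[(degAllG)] $F_p$ has no degenerate zero in $(\CC^*)^n$ for generic $p\in\Z$.
\item[(setE)] The Euclidean interior of $\Z_\P(\X)$ relative to $\P$ is nonempty.
\item[(setZ)] The Zariski closure of $\Z_\P(\X)$ is $\CC^k$.
\item[(flatG)] The map $\pi$ is flat at generic points of $\I$.
\item[(dim1)] For some $p\in\Z_\P(\X)$, the variety $\VV_{\CC^*}(F_p)$ is of pure dimension $n-r$.
\item[(dimG)] The same is true for generic $p\in\Z_\P(\X)$.
\item[(dimX)] For generic $p\in\Z_\P(\X)$, the variety $\VV^\X_{\CC^*}(F_p)$ is of pure dimension $n-r$.
\item[(reg)] For generic $p\in\CC^k$, the variety $\VV_{\CC^*}(F_p)$ is nonsingular.
\item[(real)] Provided that $F$, $\P$ and $\X$ are real, both $\VV_{\RR^*}(F_p)$ and $\VV^\X_{\RR^*}(F_p)$ are of pure dimension $n-r$ for generic $p\in\Z_\P(\X)$.
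\item[(rad)] The ideal $\langle F\rangle\subseteq\CC(p)[x^\pm]$ is radical, and so is $\langle F_p\rangle\subseteq\CC[x^\pm]$ for generic $p\in\CC^k$.
\end{itemize}

By Remark~\ref{rem:pairs}, the next result contains \cite[Theorem~3.7]{FHP25}.

\begin{theorem}\label{thm:main}
Let $F$ be as in \eqref{eq:F}, and let $(\P,\X)$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item Each of \textup{(deg1)}, \textup{(degX1)}, \textup{(degXG)}, \textup{(degAllG)}, \textup{(setE)}, \textup{(setZ)}, \textup{(flatG)}, \textup{(dim1)} and \textup{(dimG)} is equivalent to \eqref{eq:rank}.
\item Condition \eqref{eq:rank} implies \textup{(dimX)}, \textup{(reg)} and \textup{(real)}.
\item Property \textup{(rad)} always holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be as in Proposition~\ref{prop:D}. Note that (setE) implies (setZ), by Definition~\ref{def:admissible}(a).

\emph{Suppose that \eqref{eq:rank} fails.} By Lemma~\ref{lem:rank}, all zeros of all $F_p$ are degenerate. This rules out (deg1), (degX1) and (degAllG), and by Definition~\ref{def:admissible}(c) also (degXG). It also shows that $D$ vanishes on $\Z$, which rules out (setZ) and (setE). Lemma~\ref{lem:line} with $H=D$ rules out (flatG), (dim1) and (dimG).

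\emph{Suppose that \eqref{eq:rank} holds.} By Lemma~\ref{lem:rank}, $J$ has a nonzero $r$-minor $\mu$. The set $\mathcal U=\{\mu\ne0\}\subseteq\I$ gives (degXG). It meets $\P\times\X$ by Definition~\ref{def:admissible}(c), which gives (degX1) and (deg1). Lemma~\ref{lem:interior} gives (setE) and hence (setZ), and then Lemma~\ref{lem:free} gives (flatG). By (setZ), the condition $D\neq0$ defines a nonempty open subset of each of $\Z_\P(\X)$, $\Z$ and $\CC^k$. On these subsets, Corollary~\ref{cor:good} gives (degAllG), (dim1), (dimG) and (reg). It also gives (dimX) and (real), because for $p\in\Z_\P(\X)$ the varieties $\VV^\X_{\KK^*}(F_p)$ in these two statements are nonempty unions of components of $\VV_{\KK^*}(F_p)$. This proves (i) and (ii).

For (iii), the ring $\CC(p)[x^\pm]/\langle F\rangle$ is the localization of the domain $R$ at the image of $\CC[p]\setminus\{0\}$. It is thus a domain or zero, so $\langle F\rangle$ is radical. The ideal $\langle F_p\rangle$ is radical whenever $D(p)\neq0$, by Corollary~\ref{cor:good}(i).
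\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The pair $(\CC^k,(\CC^*)^n)$ is admissible. If \eqref{eq:rank} holds, then $\Z$ is Zariski dense by (setZ), and (i) follows from Lemma~\ref{lem:free} and Corollary~\ref{cor:good}. If \eqref{eq:rank} fails, we saw that all zeros are degenerate and that $D$ vanishes on $\Z$, so (ii) follows from Lemma~\ref{lem:line}. The last assertion is part of (rad).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\P=\RR^m_{>0}\times\RR^\ell$ and $\X=\RR^n_{>0}$, so that $\Z_\P(\X)=\Z_{>0}$. The set $\I\cap(\P\times\X)$ contains the point with $x=(1,\dots,1)$, $b=Lx$ and any $a\in\ker(C)\cap\RR^m_{>0}$. In particular, $\Z_{>0}\neq\varnothing$. In the coordinates $(u,x)$ on $\I$, this set is the part of $\RR^{m-s}_{>0}\times\RR^n_{>0}$ where $g_1,\dots,g_s>0$. Being a nonempty Euclidean open subset of $\RR^{m-s+n}$, it is Zariski dense in $\I$, so the pair is admissible. The claims on interior points and degeneracy now follow from Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:good}. For $p\in\Z_{>0}$ with $D(p)\ne0$, the positive zeros form a nonempty open semialgebraic subset of $\VV_{\RR^*}(F_p)$, which has dimension $n-r$ by (F4).
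\end{proof}

\subsection{Extension to \texorpdfstring{$\CC$}{C}}
For systems with independent constant terms, \cite[Theorem~3.19]{FHP25} extends the main theorem to zeros in $\CC^n$ by treating the coordinate subspaces one at a time. The proof above applies to this situation directly.

\begin{corollary}
Let $F$ be as in \eqref{eq:F} with $M\in\ZZ_{\ge0}^{n\times m}$. Assume that $C$ has $s$ linearly independent columns for which the corresponding columns of $M$ are zero. Then Theorem~\ref{thm:main} remains true when $\CC^*$, $\RR^*$ and $x^\pm$ are replaced by $\CC$, $\RR$ and $x$ in the definition of $\I$, in admissibility, and in the thirteen properties. Moreover, for generic $p$, no irreducible component of the zero set of $F_p$ in $\CC^n$ lies in a coordinate hyperplane.
\end{corollary}

\begin{proof}
We can arrange that $M_1=0$. Then $T$ is constant and $g$ is polynomial in \eqref{eq:solved}, so $\I\cong\CC^{m-s}\times\CC^n$ and $R=\CC[u,x]$. The proofs in Section~\ref{sec:solved} carry over, with $\xi\in E^n$ in Proposition~\ref{prop:D} and with $x_i$ in place of $x_i^{\pm1}$ in Lemma~\ref{lem:free}. The matrix $J$ is unchanged, so Lemma~\ref{lem:rank} still applies, and hence so does the proof of Theorem~\ref{thm:main}.

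Setting $x_i=0$ gives a solved system in $n-1$ variables. By the affine version of Corollary~\ref{cor:good}, its zero set is generically empty or of dimension $n-1-r$. By (F2), it then contains no component of the zero set of $F_p$ in $\CC^n$.
\end{proof}

\end{document}
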